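\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{parskip}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmAp}{Theorem 1$'$}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmBp}{Theorem 2$'$}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Robust Sequential Search from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlag and Zapechelnyuk showed that a searcher without a prior can secure $1/4$ of the Bayesian optimum after every history, that no larger share can be secured when alternatives are unbounded, and that a bound on the alternatives can raise the share considerably. We give a short proof of these theorems and of their counterparts for binary environments. All guarantees and all matching upper bounds follow from one inequality. No reduction to stationary rules or to binary environments is needed. We also prove the threshold $1/89$ for the outside option, which was previously obtained numerically.

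\bigskip
\noindent\emph{JEL Classification:} D83, D81, C44
\end{abstract}

\maketitle

\section{Introduction}

Imagine that you hold a job offer and can wait for more. Waiting is costly, and you have no idea how offers are distributed. How much of the payoff of a well-informed searcher can you be sure to get, today and at every later date? \citet{SZ}, henceforth SZ, answer this question.\footnote{Numbering and descriptions of proofs refer to the arXiv version of August 2020. The journal version is \citet{SZ21}.} Tossing the same biased coin in every round secures one quarter, and nothing does better if offers are unbounded. If the initial offer is at least one sixth of the best conceivable one, then a coin whose bias depends on the best offer in hand secures at least two thirds.

The rules are simple, but the proofs are long. Our purpose is to give short ones. The model, the rules, and the theorems are due to SZ. We prove their main result, Theorems 2 and 2$'$ on general environments, in full, and obtain their Theorems 1 and 1$'$ on binary environments along the way. None of their results is taken as given.

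Our first contribution is the method. We describe a rule by the share of the best offer that it retains if nothing more ever arrives. One inequality, in which the discount factor does not appear, links this share before and after the arrival of a better offer. It is used in two directions. A monotone rule that satisfies it performs well against every distribution. Any rule that performs well, however it depends on the past, must satisfy a version of it. Each direction takes a few lines, and the theorems follow by substitution and limits.

Our second contribution concerns two constants in the bounded case. SZ report the threshold $1/6$ as the outcome of a check that they do not display, and they compute the threshold $1/89$ with software. We prove both by hand. The second is not part of the statement of their theorem, so we keep it in a separate appendix.

\subsection*{Alternative Approach to the Proof}
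The only earlier proof that we know is that of SZ, who shrink the problem until it can be solved by calculus. They replace a sequence of stopping probabilities by a constant one, using a variational argument on finite horizons (their Proposition 4). They then modify an arbitrary rule three times, to make it stationary, monotone, and monotone in its payoff ratio (Proposition 5). Next, they use convexification and a case analysis to show that binary environments are the worst ones for such a rule (Proposition 6). Finally, they solve the remaining maximin problems. We need none of these steps.

We do keep several of their ideas. These are the removal of priors by averaging, the perturbation of an environment to make it consistent with a history, and the use of rare, large prizes as test environments. The quantity $a$ below, its supremum over histories, and the explanation of $1/4$ as the maximum of $a(1-a)$ all have counterparts in their paper.

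\subsection*{Other Related Literature}
Our tools are standard. Reservation values are as in \citet{McCall} and \citet{Weitzman}. Proposition \ref{P:suff} splits a payoff into a base level and an excess over a threshold, as in the prophet inequality of \citet{SC}, and closes with a contraction argument in the manner of \citet{Blackwell}. Proposition \ref{P:nec} and Lemma \ref{L:basic}(c) compare the payoffs of one rule in two environments, in the spirit of the simulation lemma of \citet{KS} and the performance difference lemma of \citet{KL}.

Search with an unknown distribution has also been studied under other criteria. \citet{RZZ} consider learning within a parametric family as the discount factor tends to one. \citet{AC} minimize ex-post regret over a finite menu.

\section{Model}

\subsection{Setting}
Fix a discount factor $\delta\in(0,1)$, an outside option $x_0>0$, and a Borel set $X\subset\mathbb R_+$ that contains $0$. We write
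\[
\beta=\frac{\delta}{1-\delta}\qquad\text{and}\qquad v_+=\max\{v,0\}.
\]
An \emph{environment} is a distribution $F$ on $X$ with finite mean, and $\F_X$ is the set of all environments. The \emph{binary} environment $F_{(z,\sigma)}$ yields $z\in X$ with probability $\sigma$ and $0$ otherwise. These environments form the set $\B_X$. The one that always yields $0$ is $F_0$.

The searcher sees independent draws $x_1,x_2,\dots$ from $F$. A \emph{history} is a sequence $h=(x_0,x_1,\dots,x_t)$ with $x_1,\dots,x_t\in X$. Its largest entry is $y(h)$. We write $h\oplus x$ for $h$ followed by $x$, and $0^t$ for a string of $t$ zeros. A \emph{rule} is a measurable map $p$ that assigns a stopping probability to each history. Stopping at $h$ pays $y(h)$, each round of delay multiplies the payoff by $\delta$, and never stopping pays $0$. A rule is \emph{stationary} if $p(h)$ depends only on $y(h)$. For such rules we write $y$ in place of $h$.

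\subsection{Performance Criterion}
Let $U_p(F,h)$ be the expected payoff of $p$ from $h$ onward, discounted to the date of $h$, when future draws come from $F$. It is defined for all $F$ and $h$.

A \emph{prior} $\mu$ on $\F\subset\F_X$ is a finitely supported distribution over $\F$. An environment or a prior is \emph{consistent} with $h$ if it gives positive probability to the draws in $h$. For a consistent prior, $U_p(\mu,h)=\sum_F\mu(F|h)U_p(F,h)$, where $\mu(\cdot|h)$ is the posterior. Let $V(\cdot,h)=\sup_pU_p(\cdot,h)$. The \emph{performance ratio} of $p$ and its best value are
\[
R_p(x_0,\F)=\inf_{h,\mu}\frac{U_p(\mu,h)}{V(\mu,h)}\qquad\text{and}\qquad R^*(x_0,\F)=\sup_pR_p(x_0,\F),
\]
where the infimum runs over all histories and all priors on $\F$ consistent with them. A rule is \emph{dynamically robust} if $R_p=R^*$.

\subsection{First Insights}

\subsubsection{Three Standard Facts.}
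The first fact bounds the optimal payoff, the second disposes of priors, and the third says that payoffs are continuous in the environment.

\begin{lemma}\label{L:basic}
(a) Each $F\in\F_X$ has a unique reservation value $c_F\ge0$ such that $c_F=\beta\,\E_F(x-c_F)_+$. It satisfies $V(F,h)\le\max\{y(h),c_F\}$. If $F=F_{(z,\sigma)}$, then $c_F=\beta\sigma z/(1+\beta\sigma)$, and waiting for the next draw of $z$ pays at least $c_F$.

(b) Let $r\ge 0$. If $U_p(F,h)\ge rV(F,h)$ whenever $F\in\F$ is consistent with $h$, then $R_p(x_0,\F)\ge r$.

(c) If $F$ and $G$ are supported in $[0,z]$ and $y(h)\le z$, then for all $p$ and $\eps\in[0,1]$,
\[
\big|U_p((1-\eps)F+\eps G,h)-U_p(F,h)\big|\le\beta\eps z.
\]
\end{lemma}

See Appendix \ref{s:basic} for the proof.

\subsubsection{One Inequality.}
The \emph{retention} of a rule $p$ at $h$ is the share of $y(h)$ that it collects if only zeros follow:
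\begin{equation}\label{E:a}
a(h)=\frac{U_p(F_0,h)}{y(h)}=\sum_{t\ge0}\delta^tq_t\prod_{s<t}(1-q_s),\qquad\text{where } q_t=p(h\oplus0^t).
\end{equation}
For a stationary rule, $a(y)=p(y)/(1-\delta+\delta p(y))$. The map from $p(y)$ to $a(y)$ is an increasing bijection of $[0,1]$, so a stationary rule can be specified by its retention. As $V(F_0,x_0)=x_0$, every rule satisfies
\begin{equation}\label{E:triv}
R_p(x_0,\F_X)\le R_p(x_0,\B_X)\le a(x_0).
\end{equation}

Everything will rest on the following inequality, in which $0<c<z$:
\begin{equation}\label{E:key0}
rc\le ay+(1-a)\,c\,\frac{bz-rc}{z-c}.
\end{equation}
To read it, think of a searcher who holds $y$ and may find a prize $z$. An informed searcher gets $c$ by waiting, and the target is $rc$. The rule retains $ay$ if the prize never comes. The arrival of the prize lifts its payoff from $rc$ to $bz$, and this gain is weighted by $(1-a)c/(z-c)$. Since $\frac{bz-rc}{z-c}=r+\frac{b-r}{1-c/z}$, inequality \eqref{E:key0} is equivalent to
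\begin{equation}\label{E:key}
a\Big(r-\frac yc\Big)\Big(1-\frac cz\Big)\le(1-a)(b-r).\tag{$*$}
\end{equation}

\subsubsection{Sufficiency.}
Let $Y=\{x_0\}\cup\{x\in X:x>x_0\}$ be the set of possible values of $y(h)$.

\begin{proposition}\label{P:suff}
Let $p$ be a stationary rule whose retention is nondecreasing on $Y$, with $a(x_0)\ge r>0$. Suppose that \eqref{E:key} holds with $a=a(y)$ and $b=a(z)$ whenever $y,z\in Y$ and $y<c<z$. Then $U_p(F,h)\ge rV(F,h)$ for all $F\in\F_X$ and all $h$, and so $R_p(x_0,\F_X)\ge r$.
\end{proposition}

The hypothesis involves one prize at a time, yet the conclusion covers all distributions. The reason is that we bound the continuation payoff by an affine function of $(x-c_F)_+$, whose mean is determined by $c_F$. See Appendix \ref{s:suff}.

\subsubsection{Necessity.}
The next statement places no restriction on the rule.

\begin{proposition}\label{P:nec}
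Let $p$ be any rule and $h$ any history. Let $F=F_{(z,\sigma)}$ with $z>0$ and $0<\sigma<1$, and let $c=c_F$. Suppose that the numbers $r$ and $b$ satisfy
\[
U_p(F,h\oplus0^t)\ge rc\quad\text{and}\quad U_p(F,h\oplus0^t\oplus z)\le bz\qquad\text{for all }t\ge0.
\]
Then \eqref{E:key} holds with $a=a(h)$ and $y=y(h)$.
\end{proposition}

The guarantee must still hold after every run of zeros, so drawing $z$ instead of $0$ is never worth more than $bz-rc$. This bound is the same in all rounds, which is why the rule need not be stationary. See Appendix \ref{s:nec}.

\section{Binary Environments}

In this section, \emph{rule $q$} stops with probability $q$ in each round until an alternative above $x_0$ appears, and then stops at once.\footnote{The proof is unchanged if the rule also stops at once on a positive draw that does not exceed $x_0$.} For $x\in[0,1]$ let
\[
q^*(x)=\frac{2(1-\delta)}{4-2\delta+x-\sqrt{x(x+8)}}\qquad\text{and}\qquad\rho(x)=\frac{4+x+\sqrt{x(x+8)}}{8}.
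\]

\begin{thmA}[SZ]
Against $\B_X$, rule $\frac{1-\delta}{2-\delta}$

(a) has performance ratio $1/2$;

(b) is dynamically robust when $X$ is unbounded.
\end{thmA}

\begin{thmAp}[SZ]
Suppose that $x_0\le\bar x=\sup X<\infty$. Against $\B_X$, rule $q^*(x_0/\bar x)$

(a) has performance ratio $\rho(x_0/\bar x)>1/2$;

(b) is dynamically robust when $x_0/\bar x\le\delta^2/(2-\delta)$.
\end{thmAp}

\subsection{Proof of Theorems 1 and 1$'$}
Here and below, we rescale so that $\bar x=1$ when $X$ is bounded. The stopping probabilities $\frac{1-\delta}{2-\delta}$ and $q^*(x)$ have retentions $1/2$ and $2/(4+x-\sqrt{x(x+8)})=\rho(x)$. The function $\rho$ increases strictly from $1/2$ to $1$ and solves
\begin{equation}\label{E:rho}
x\rho(x)=(2\rho(x)-1)^2.
\end{equation}
We also note that, for $r>0$ and $0<y<c<z$,
\begin{equation}\label{E:amgm}
\Big(r-\frac yc\Big)\Big(1-\frac cz\Big)\le\Big(\sqrt r-\sqrt{y/z}\Big)_+^2.
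\end{equation}
Indeed, the left side is negative if $r\le y/z$. Otherwise, expand it and use $rc/z+y/c\ge2\sqrt{ry/z}$.

\emph{Part (a).} Let $r=1/2$ in Theorem 1 and $r=\rho(x_0)$ in Theorem 1$'$, so $a(x_0)=r$. By \eqref{E:triv} and Lemma \ref{L:basic}(b), it suffices to show that $U\ge rV$ in each $F_{(z,\sigma)}$ at all consistent histories. If $z\le x_0$, then $V=x_0$ and $U\ge rx_0$. If $z>x_0$, apply Proposition \ref{P:suff} to the set of alternatives $\{0,z\}$, with $a(z)=1$. Inequality \eqref{E:key} reads
\[
r(r-x_0/c)(1-c/z)\le(1-r)^2.
\]
This is clear for $r=1/2$. For $r=\rho(x_0)$, \eqref{E:amgm} and $z\le1$ bound the left side by $(r-\sqrt{rx_0})_+^2$, which equals $(1-r)^2$ by \eqref{E:rho}.

\emph{Part (b).} Take any rule $p$, and put $r=R_p(x_0,\B_X)$ and $a=a(x_0)\ge r$. Let $z\in X$ with $z>x_0$, and let $0<\sigma<1$. The environment $F_{(z,\sigma)}$ is consistent with every history $x_0\oplus0^t$, and no payoff exceeds $z$. By Lemma \ref{L:basic}(a), Proposition \ref{P:nec} applies with $b=1$. Varying $\sigma$, we get
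\begin{equation}\label{E:bin}
a(r-x_0/c)(1-c/z)\le(1-a)(1-r)\qquad\text{for all }c\in(0,\delta z).
\end{equation}
If $X$ is unbounded, take $c=\sqrt z$ and $z\to\infty$. Then $ar\le(1-a)(1-r)$, so $r\le1-a\le1-r$. Thus $r\le1/2$.

If $\bar x=1$, let $z\to1$ within $X$. By continuity, \eqref{E:bin} holds for $z=1$ and all $c\in(0,\delta]$. Write $\rho=\rho(x_0)$. By \eqref{E:rho}, the condition $x_0\le\delta^2/(2-\delta)$ means $\rho\le1/(2-\delta)$. So we may take $c=2-1/\rho$, for which $x_0/c=2\rho-1$. This gives
\[
a(r-2\rho+1)\frac{1-\rho}{\rho}\le(1-a)(1-r).
\]
If $a\ge r>\rho$, the left side is above $(1-\rho)^2$ and the right side is below it. Thus $r\le\rho$. \qed

\section{General Environments}

We turn to the main result, in which every distribution in $\F_X$ is feasible.

\begin{thmB}[SZ]
Against $\F_X$, the rule $\bar p$ that always stops with probability $\frac{1-\delta}{2-\delta}$

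(a) has performance ratio at least $1/4$;

(b) is dynamically robust when $X$ is unbounded, in which case $R^*(x_0,\F_X)=1/4$.
\end{thmB}

Both parts can be read off \eqref{E:key}. The left side is at most $ar$, and it approaches $ar$ when the prize is huge and rare. In that limit \eqref{E:key} becomes $r\le(1-a)b$. In a binary environment the searcher can set $b=1$, because nothing better will follow the prize. In a general environment the prize may only be the starting point of a new search. At a history where her retention is nearly maximal, $b$ can hardly exceed $a$, which leaves $a(1-a)\le1/4$. Appendix \ref{s:quarter} gives the formal proof.

With bounded alternatives, retention can rise to $1$, and the binary ratio is restored unless the outside option is very small.

\begin{thmBp}[SZ]
Suppose that $x_0\le\bar x=\sup X<\infty$. There is a constant $L\in(0,1)$ such that
\[
R^*(x_0,\F_X)\ge\rho(x_0/\bar x)>1/2\qquad\text{whenever }x_0/\bar x\ge L.
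\]
If $x_0/\bar x\ge1/6$, then against $\F_X$ the stationary rule $p^*(y)=q^*(y/\bar x)$

(a) has performance ratio $\rho(x_0/\bar x)$;

(b) is dynamically robust when, in addition, $x_0/\bar x\le\delta^2/(2-\delta)$.
\end{thmBp}

Appendix \ref{s:sixth} proves this by checking \eqref{E:key} for the retention $\rho$. That argument gives $L=1/6$. A different retention gives the value that SZ found numerically.

\begin{proposition}\label{P:89}
Theorem 2$'$ holds with $L=1/89$, for every $\delta$ and every bounded $X$.
\end{proposition}

See Appendix C for the proof.

\section{Conclusion}

The criterion of SZ asks for good performance after every history. This requirement is what keeps the proofs short, because the guarantee can be inserted as the continuation value in a one-step recursion. Doing so yields \eqref{E:key}, both as a sufficient and as a necessary condition. It also explains why the ratios $1/4$, $1/2$, and $\rho$ do not depend on the discount factor. Once rules are measured by retention and environments by reservation values, $\delta$ only limits the range of $c/z$.

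We have not revisited the supplementary material in SZ, such as additive search costs or the exact ratio for $x_0/\bar x$ outside the ranges above.

\section*{Appendix A. First Insights}
\renewcommand{\thesection}{A}
\setcounter{subsection}{0}

\subsection{Proof of Lemma \ref{L:basic}}\label{s:basic}
(a) The function $c-\beta\,\E_F(x-c)_+$ is continuous, strictly increasing, unbounded, and nonpositive at $0$. So it has a unique zero $c_F\ge 0$. For $v\ge c_F$,
\[
\delta\,\E_F\max\{v,x\}=\delta v+\delta\,\E_F(x-v)_+\le\delta v+(1-\delta)c_F\le v.
\]
Hence $\delta^t\max\{y_t,c_F\}$ is a nonnegative supermartingale, where $y_t$ is the best alternative $t$ rounds after $h$. Optional stopping gives the bound on $V$. For $F_{(z,\sigma)}$, the equation is $c_F=\beta\sigma(z-c_F)$, and waiting for $z$ pays at least $z\sum_{t\ge1}\delta^t\sigma(1-\sigma)^{t-1}=c_F$.

(b) The posterior charges only consistent environments, so
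\[
U_p(\mu,h)\ge r\sum\nolimits_F\mu(F|h)V(F,h)\ge rV(\mu,h).
\]

(c) Generate draws from $F$, and independently replace each with probability $\eps$ by a draw from $G$. Run $p$ on both sequences with the same randomization. The two runs agree until the first replacement. This occurs $t$ rounds after $h$ with probability at most $\eps$, and then the payoffs differ by at most $\delta^tz$. Sum over $t\ge1$. \qed

\subsection{Proof of Proposition \ref{P:suff}}\label{s:suff}
Fix $F$, and write $c=c_F$ and $U(y)=U_p(F,y)$. Starting from $y\in Y$, the rule stops with probability at least $p(y)$ in every round and collects at least $y$. Therefore
\begin{equation}\label{E:floor}
U(y)\ge a(y)y\ge ry.
\end{equation}
By Lemma \ref{L:basic}(a,b), it remains to show that the largest shortfall $d=\sup_{y\in Y}(rc-U(y))_+$ is zero. Note that $d\le rc<\infty$. By \eqref{E:floor}, there is no shortfall at $y\ge c$.

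Take $y\in Y$ with $y<c$, and put $a=a(y)$. As $c>0$, the set $X$ has points above $c$. Let
\[
k=\inf_{z\in X,\,z>c}\frac{a(z)z-rc}{z-c}\ \ge r.
\]
The hypothesis, in the form \eqref{E:key0}, gives $ay+(1-a)kc\ge rc$. Moreover, for all $x\in X$,
\[
U(\max\{y,x\})\ge rc-d+k(x-c)_+.
\]
For $x\le c$ this is the definition of $d$, and for $x>c$ it follows from $U(x)\ge a(x)x$ and the definition of $k$. Now use $\delta\,\E_F(x-c)_+=(1-\delta)c$. With $\lambda=\delta(1-p(y))$, we have $p(y)=(1-\lambda)a$ and $(1-p(y))(1-\delta)=(1-\lambda)(1-a)$, so
\begin{align*}
U(y)&=p(y)y+(1-p(y))\,\delta\,\E_FU(\max\{y,x\})\\
&\ge(1-\lambda)\big(ay+(1-a)kc\big)+\lambda(rc-d)\ \ge\ rc-\delta d.
\end{align*}
Thus $d\le\delta d$, and so $d=0$. \qed

\subsection{Proof of Proposition \ref{P:nec}}\label{s:nec}
Let $u_t=U_p(F,h\oplus0^t)$, $q_t=p(h\oplus0^t)$, and $g=\sigma(bz-rc)$. The two hypotheses give
\[
u_t\le q_ty+(1-q_t)\delta\big((1-\sigma)u_{t+1}+\sigma bz\big)\le q_ty+(1-q_t)\delta(u_{t+1}+g).
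\]
Since $\delta(1+\beta)=\beta$, this can be written as
\[
u_t-\beta g\le q_t(y-\beta g)+(1-q_t)\delta(u_{t+1}-\beta g).
\]
The sequence $u_t$ is bounded, so iteration and \eqref{E:a} yield $u_0-\beta g\le a(y-\beta g)$. Hence $rc\le u_0\le ay+(1-a)\beta g$. As $\beta\sigma=c/(z-c)$, this is \eqref{E:key0}. \qed

\section*{Appendix B. General Environments}
\renewcommand{\thesection}{B}
\setcounter{subsection}{0}

\subsection{Proof of Theorem 2}\label{s:quarter}
\emph{Part (a).} For $a=b=1/2$ and $r=1/4$, the left side of \eqref{E:key} is at most $1/8$ and the right side equals $1/8$. Apply Proposition \ref{P:suff}.

\emph{Part (b).} Take any rule $p$, and put $r=R_p(x_0,\F_X)$ and $\alpha=\sup_ha(h)$.

First, $U_p(F,h)\ge rc_F$ for every binary $F=F_{(z,\sigma)}$ and every history $h$, consistent or not. To see this, let $G$ be uniform on the set consisting of $0$ and the draws in $h$. For $\eps\in(0,1)$, the environment $F_\eps=(1-\eps)F+\eps G$ is consistent with $h$. So $U_p(F_\eps,h)\ge rU_{p'}(F_\eps,h)$, where $p'$ waits for the next draw of $z$. Let $\eps\to0$ and use Lemma \ref{L:basic}(a,c).

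Now fix $h$. Let $z\in X$ with $z>y(h)$, and let $0<\sigma<1$. The environment $F=F_{(z,\sigma)}$ mixes $F_0$ with weight $\sigma$ on $z$, so Lemma \ref{L:basic}(c) gives
\[
U_p(F,h\oplus0^t\oplus z)\le U_p(F_0,h\oplus0^t\oplus z)+\beta\sigma z\le(\alpha+\beta\sigma)z.
\]
By Proposition \ref{P:nec}, \eqref{E:key} holds with $a=a(h)$, $b=\alpha+\beta\sigma$, and $c=\beta\sigma z/(1+\beta\sigma)$. Let $z\to\infty$ and then $\sigma\to0$. We get $a(h)r\le(1-a(h))(\alpha-r)$, that is, $r\le(1-a(h))\alpha$. Since $h$ was arbitrary, $r\le(1-\alpha)\alpha\le1/4$. \qed

\subsection{Proof of Theorem 2$'$}\label{s:sixth}
\emph{Part (a).} Let $\bar x=1$ and $r=\rho(x_0)\ge\rho(1/6)=2/3$. The retention of $p^*$ is $\rho$, so its performance ratio is at most $r$ by \eqref{E:triv}. For the converse we use Proposition \ref{P:suff}. Take $x_0\le y<c<z\le1$, and put
\[
a=\rho(y),\qquad b=\rho(z),\qquad w=\sqrt z,\qquad T=a-\frac{2a-1}{w}.
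\]
Then $2/3\le r\le a\le b$. By \eqref{E:amgm} and \eqref{E:rho}, the left side of \eqref{E:key} is at most $(a-\sqrt{ay}/w)_+^2=T_+^2$. The right side is at least $(1-a)(b-a)\ge0$. So it suffices to show that $T^2\le(1-a)(b-a)$ when $T>0$. This is the product of the two inequalities
\[
T/w\le1-a\qquad\text{and}\qquad wT\le b-a.
\]
The first holds because $2a-1\ge1-a$, and hence
\[
(1-a)w^2-wT=(1-w)\big(2a-1-(1-a)w\big)\ge0.
\]
For the second, let $s=\sqrt b$. Then $w=(2s^2-1)/s$ by \eqref{E:rho}, so $3b-1-2w=(1-s)^2(3s+2)/s\ge0$. Using $a\ge2/3$ once more,
\[
wT+a=1-a(1-w)\le\frac{1+2w}{3}\le b.
\]
This proves (a), and with it the existence of $L$.

\emph{Part (b).} By \eqref{E:triv} and Theorem 1$'$, $R^*(x_0,\F_X)\le R^*(x_0,\B_X)=\rho(x_0)$. \qed

\section*{Appendix C. The Threshold $1/89$}
\renewcommand{\thesection}{C}
\setcounter{subsection}{0}

\subsection{Proof of Proposition \ref{P:89}}
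Let $\bar x=1$ and $1/89\le x_0<1$; the case $x_0=1$ is covered above. Put $r=\rho(x_0)$ and $\theta=(1-r)/r\in(0,1)$. By \eqref{E:rho},
\[
x_0=r(1-\theta)^2=\frac{(1-\theta)^2}{1+\theta}.
\]
Following an idea of SZ, we stop as readily as lotteries over $0$ and $1$ permit. In view of \eqref{E:key} and \eqref{E:amgm} with $z=b=1$, this suggests the retention
\[
a(y)=\frac{1-r}{1-r+(\sqrt r-\sqrt y)_+^2}.
\]
It is nondecreasing and equals $1$ for $y\ge r$. At $y=r(1-\theta t)^2$ with $t\in[0,1]$, it equals $1/(1+\theta t^2)$. In particular, $a(x_0)=r$.

\emph{Step 1. Reduction to one variable.} By Proposition \ref{P:suff}, we must check \eqref{E:key} for $x_0\le y<c<z\le1$. If $y\ge rz$, its left side is negative. If $y<rz$, then by \eqref{E:amgm} it suffices to show that
\begin{equation}\label{E:M}
M(y)^2\le\frac{a(z)-r}{1-r},
\end{equation}
where
\[
M(y)=\frac{\sqrt r-\sqrt{y/z}}{\sqrt r-\sqrt y}=1-\Big(\frac1{\sqrt z}-1\Big)\frac{\sqrt y}{\sqrt r-\sqrt y}.
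\]
On $[x_0,rz)$, the function $M$ is nonincreasing and takes values in $(0,1]$. So \eqref{E:M} holds if $z\ge r$. Otherwise we may take $y=x_0$ and write $z=r(1-\theta t)^2$ with $0<t<1$. Substitution gives
\[
M(x_0)=1-\frac{1-\theta}{1-\theta t}\Big(t+\frac1{1+\sqrt{1+\theta}}\Big)
\qquad\text{and}\qquad
\frac{a(z)-r}{1-r}=\frac{1-t^2}{1+\theta t^2}.
\]
For fixed $t$, the first expression increases in $\theta$ and the second decreases. Let $\theta_0=0.8557$. Since $x_0$ decreases in $\theta$ and $89(1-\theta_0)^2<1+\theta_0$, we have $\theta<\theta_0$. Also $\sqrt{1+\theta_0}<1.365$, so $(1-\theta_0)/(1+\sqrt{1+\theta_0})>0.061$. Therefore
\[
0<M(x_0)\le\frac{0.939-t}{1-\theta_0t}.
\]
It remains to show that, for $0\le t\le0.939$,
\[
P(t)=(1-t^2)(1-\theta_0t)^2-(0.939-t)^2(1+\theta_0t^2)\ge0.
\]

\emph{Step 2. The quartic.} Expand $P$, round its last three coefficients down, and put $s=t-0.65$. Then
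\begin{align*}
P(t)&\ge0.118279+0.1666\,t-2.02227\,t^2+3.3184\,t^3-1.588\,t^4\\
&=s^2\,(0.27886+1.254\,t-1.588\,t^2)-0.000697\,s+0.0000076,
\end{align*}
where the equality is exact. The expression in parentheses is concave and exceeds $0.05$ at $t=0$ and at $t=0.939$. Hence $P(t)\ge0.05\,s^2-0.000697\,s+0.0000076$. This quadratic is positive, because $0.000697^2<4\cdot0.05\cdot0.0000076$. \qed

\end{document}
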